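# One variable versus two in Presburger arithmetic with polynomial predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacik, Nieuwveld, Ouaknine, Vahanwala, Venkatesh and Wieser proved that one-variable Presburger arithmetic is decidable with predicates for perfect powers and, separately, with predicates for the values of polynomials of degree at most three. We prove decidability with all compositions of such polynomials at once. We then answer their two-variable question for the existential and first-order fragments. With the perfect-square predicate, or any other quadratic predicate, positive existential two-variable formulas define every recursively enumerable set. Their undecidability result needed 13 variables and relied on an announced proof of Büchi's conjecture, which we do not use.

## 1. Results

For a nonconstant integer-valued polynomial $f\in\mathbb Q[u]$, let $R_f$ be the predicate $f(\mathbb Z)$. Write $\mathrm{Sq}$ for the set of squares. As in [1], $FO^k$ and $\exists FO^k$ denote the first-order and existential fragments with $k$ variable names, which may be requantified.

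### Previous results

Bacik et al. [1] proved that $FO^1\langle\mathbb Z;0,1,+,-,<,(\equiv_m)_m,(R_f)_f\rangle$ is decidable in two separate cases:

- $f$ ranges over the monomials $u^k$;
- $f$ ranges over the polynomials of degree at most 3.

They also proved that $\exists FO^{13}\langle\mathbb Z;0,1,+,-,<,\mathrm{Sq}\rangle$ is undecidable, and that 14 variables suffice without order. Both statements use Xiao's announced proof [10] of Büchi's five-squares conjecture. They left the two-variable fragments open. Their encoding of an equation in $n$ unknowns takes $n+4$ variables, so sharper forms of Hilbert's tenth problem cannot close this gap.

### New results

Let $\mathcal C$ be the closure under composition of the monomials $u^k$ ($k\ge1$) and the polynomials in $\mathbb Q[u]$ of degree 1, 2 or 3.

**Theorem A.**

1. The theory $FO^1\langle\mathbb Z;0,1,+,-,<,(\equiv_m)_m,(R_f)_f\rangle$, where $f$ ranges over all integer-valued members of $\mathcal C$, is decidable.
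2. More generally, satisfiability of a quantifier-free one-variable formula in negation normal form is decidable if its unnegated polynomial predicates come from $\mathcal C$. The negated ones may be arbitrary.
3. With arbitrary polynomial predicates, it is decidable whether a quantifier-free one-variable formula has infinitely many solutions.

Part 1 contains both decidability theorems of [1] and allows their predicates to be mixed. It also covers, for example, $\binom u4$, $\binom u6$, $(u^5+1)^7$, and all iterates of all quadratics and cubics.

**Theorem B.** Let $f$ be any integer-valued quadratic polynomial. A subset of $\mathbb Z$ is definable in $\langle\mathbb Z;0,1,+,-,<,R_f\rangle$ by a positive existential two-variable formula if and only if it is recursively enumerable. In particular, $\exists FO^2\langle\mathbb Z;0,1,+,-,<,R_f\rangle$ is undecidable.

By Theorem A, the number two is optimal.

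**Corollary C.** The order-free theory $\exists FO^3\langle\mathbb Z;0,1,+,-,\mathrm{Sq}\rangle$ is undecidable.

Requantification is used throughout, so we make no claim about the prenex fragment called $SMT^2$ in [1].

Section 2 proves Theorem A. Sections 3–5 prove Theorem B and Corollary C, and are independent of Section 2.

## 2. One variable

We follow the strategy of [1]: parametrise the solutions of the positive constraints, and treat the negative constraints by density. The main new ingredient is Lemma 2.

### Cited results

Let $C$ be a smooth projective geometrically irreducible curve over a number field $K$. Let $y\in K(C)$ be nonconstant, and let $C(y)$ be the set of $P\in C(K)$ with $y(P)\in\mathcal O_K$. Poles are counted over $\overline{\mathbb Q}$, without multiplicity.

- **Siegel's theorem** (see [8]). The set $C(y)$ is finite unless $C$ has genus 0 and $y$ has at most two poles.
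- **Effective cases.** The set $C(y)$ can be computed in each of the following cases:
  - (a) $C$ has genus 0 and $y$ has at least three poles (see [4]);
  - (b) $C$ has genus 1 [2, 7];
  - (c) $C$ has positive genus and $\overline{\mathbb Q}(C)/\overline{\mathbb Q}(y)$ is Galois [4].
- **Hilbert irreducibility** (see [8]). If $H\in\mathbb Q[T,V]$ is irreducible with $\deg_VH\ge2$, then the integers $n$ for which $H(n,V)$ has a rational root have density zero.
- **Pell equations** [5, Thm. 16.3]. Let $D>0$ be a nonsquare and $c\neq0$. The integer solutions of $y^2-Dz^2=c$ form finitely many computable orbits $y+z\sqrt D=\gamma\varepsilon^n$ ($n\in\mathbb Z$), where $\varepsilon>1$ is a unit of norm 1.

We also use the standard algorithms for factorisation, normalisation of curves and Riemann–Roch spaces.

### Families

A *family* is a sequence of rationals $(x_n)_{n\in\mathbb Z}$ of one of two kinds:

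- $x_n=P(n)$, with $P\in\mathbb Q[T]$ nonconstant;
- $x_n=P(\varepsilon^n)$, where $\varepsilon>1$ is a norm-one unit of a real quadratic field $K$, and $P\in K[T^{\pm1}]$ is nonconstant with $\overline P(T^{-1})=P(T)$. The bar denotes conjugation of the coefficients.

In both cases $|x_n|\to\infty$ as $|n|\to\infty$. For any interval $I$, the set $\{n:x_n\in I\}$ is a computable finite union of intervals. Restricting $n$ to a residue class gives another family. Finally, $\{n:x_n\in\mathbb Z\}$ is a computable periodic set, since a unit has finite order modulo any positive integer.

**Lemma 1.** Let $(x_n)$ be a family and let $G\in\mathbb Q[V]$ be nonconstant. Then $\{n:x_n\in G(\mathbb Z)\}$ is the union of a computable periodic set and a set of density zero.

*Proof.* Suppose $x_n=P(n)$, and factor $G(V)-P(T)$ over $\mathbb Q$. The factors can be taken monic in $V$. A factor $V-U(T)$ contributes the periodic set $\{n:U(n)\in\mathbb Z\}$. The other factors contribute a set of density zero, by Hilbert irreducibility.

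Now suppose $x_n=P(\varepsilon^n)$, and put $k=(\deg G)!$. Consider a geometric component of the curve $G(V)=P(T)$, $T\ne0$, that contains infinitely many points $(\varepsilon^n,v)$ with $v\in\mathbb Z$. By Siegel's theorem applied to $T+T^{-1}$, this component has genus 0, and $T$ has just one zero and one pole on it. So its function field is $\overline{\mathbb Q}(S)$, where $T=S^e$ and $1\le e\le\deg G$. Since $V$ is integral over $\overline{\mathbb Q}[T^{\pm1}]$, it is a Laurent polynomial in $S$.

At our points, $S$ equals $\varepsilon^{n/e}$ times an $e$-th root of unity. Hence all but finitely many integer solutions of $G(v)=x_n$ satisfy $v=U(\varepsilon^{n/k})$ for some $U\in\overline{\mathbb Q}[T^{\pm1}]$ with $G(U(T))=P(T^k)$. There are finitely many such $U$, and they are computable. Conversely, every integer value $U(\varepsilon^{n/k})$ gives a solution.

Fix $U$ and write $n=kn'+\rho$ with $0\le\rho<k$. Then $U(\varepsilon^{n/k})=U_\rho(\varepsilon^{n'})$, where $U_\rho(T)=U(\varepsilon^{\rho/k}T)$. If this number is rational for infinitely many $n'$, interpolation gives $U_\rho\in K[T^{\pm1}]$ and $\overline{U_\rho}(T^{-1})=U_\rho(T)$. This last condition is decidable. When it holds, $U_\rho(\varepsilon^{n'})$ is a family, and is therefore integral on a computable periodic set. When it fails, only finitely many $n'$ contribute. ∎

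Call a finite extension of $\overline{\mathbb Q}(x)$ *special* if it has genus 0 and $x$ has at most two poles in it.

**Lemma 2.** Let $L=\overline{\mathbb Q}(x,u_1,\dots,u_r)$, where $F_i(u_i)=x$ and $F_i\in\mathcal C$. Suppose $L$ is not special. Then one can compute an intermediate field $\overline{\mathbb Q}(x)\subseteq L'\subseteq L$ and a nonconstant $y\in L'$, integral over $\overline{\mathbb Q}[x]$, such that $(L',y)$ satisfies (a), (b) or (c).

*Proof.* A decomposition of $F_i$, which can be found by search, gives a chain $x=w_{i,0},w_{i,1},\dots,w_{i,m_i}=u_i$. Each member is a monomial, or a polynomial of degree at most 3, in the next.

For an index vector $\mathbf j$, put $L_{\mathbf j}=\overline{\mathbb Q}(w_{1,j_1},\dots,w_{r,j_r})$. Choose $\mathbf j$ coordinatewise minimal such that $L'=L_{\mathbf j}$ is not special. Each field $\overline{\mathbb Q}(w_{i,j})$ is special, so at least two coordinates of $\mathbf j$ are positive. Lowering one or both of these two coordinates by 1 gives special fields
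$$M_0,\qquad M_1=M_0(w_1),\qquad M_2=M_0(w_2),\qquad\text{with } L'=M_1M_2 .$$
Here $h_i(w_i)\in M_0$, where $h_i$ is a monomial or has degree at most 3, and $x$ is a polynomial in $h_i(w_i)$.

We claim that $L'$ is Galois over a special field or has genus at most 1. If $M_1/M_0$ is Galois, then so is $L'/M_2$, and symmetrically. So assume that neither $M_i/M_0$ is Galois. Kummer extensions and extensions of degree at most 2 are Galois. Hence both $h_i$ are cubic and $[M_i:M_0]=3$.

Let $\mathfrak p$ be a pole of $x$ in $M_0$. It is also a pole of $h_i(w_i)$. If the order of that pole were divisible by 3, Hensel's lemma would give three places of $M_i$ above $\mathfrak p$. This is impossible because $M_i$ is special. So the order is prime to 3, and $\mathfrak p$ is totally ramified in $M_i$.

Suppose $x$ has two poles $\mathfrak p,\mathfrak p'$ in $M_0$. Take a generator of $M_0$ with divisor $\mathfrak p-\mathfrak p'$. In the genus-zero field $M_i$ its divisor is divisible by 3, so it is a cube there. Then $M_i/M_0$ is Galois, a contradiction.

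Thus $x$ has exactly one pole in each of $M_0,M_1,M_2$. Choose generators $y_0,y_1,y_2$ of these fields with that pole. Then $y_0=c_1(y_1)=c_2(y_2)$ for cubic polynomials $c_1,c_2$. So $L'=\overline{\mathbb Q}(y_1,y_2)$ is the function field of a plane curve of degree at most 3. This proves the claim.

If $L'$ has genus at most 1, take $y=x$. Then (a) or (b) holds, since $L'$ is not special. Otherwise $L'$ is Galois over a special field. Let $y$ be a generator of that field whose pole is a pole of $x$. Then $y$ is integral over $\overline{\mathbb Q}[x]$, and (c) holds. ∎

**Lemma 3.** Let $F_1,\dots,F_r\in\mathbb Q[u]$ be nonconstant. Then $\mathbb Z\cap\bigcap_iF_i(\mathbb Z)$ is the union of a finite set and the value sets of finitely many computable families. The finite set is computable if all $F_i$ lie in $\mathcal C$.

*Proof.* We describe the integer points of the affine curve $x=F_1(u_1)=\dots=F_r(u_r)$, which is finite over the $x$-line. Its singular points form a computable finite set. Every other rational point lies on a unique geometric component $Y$, which is therefore defined over $\mathbb Q$.

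*Suppose $\overline{\mathbb Q}(Y)$ is not special.* Then $Y$ has finitely many integer points, by Siegel's theorem. If all $F_i\in\mathcal C$, apply Lemma 2. Choose a number field $K$ over which the curve $C$ of $L'$, the functions $x,y$ on it, and the map from $Y$ are defined. Scale $y$ to be integral over $\mathcal O_K[x]$. The nonsingular integer points of $Y$ then map into the computable finite set $C(y)$. This gives a finite list of candidates for $x$, each of which can be tested.

*Suppose $\overline{\mathbb Q}(Y)$ is special.* Apply Riemann–Roch to the sum of the poles of $x$. The integral closure of $\mathbb Q[x]$ in $\mathbb Q(Y)$ is $\mathbb Q[y]$ if there is one pole. If there are two, it is $\mathbb Q[y,z]$ with $y^2-Dz^2=c$ and $Dc\ne0$. After scaling, $D$ and $c$ are integers and the generators are integral over $\mathbb Z[x]$. The generators therefore take integer values at nonsingular integer points. The coordinates $x,u_i$ are polynomials in them.

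In the one-pole case, put $y=n$. In the two-pole case, if $D$ is negative or a square, there are finitely many computable pairs $(y,z)$. Otherwise the pairs form finitely many Pell orbits indexed by $n$. Along each of these parametrisations, $x$ and all the $u_i$ are families. It remains to restrict $n$ to the periodic set on which all of them are integers. ∎

### Proof of Theorem A

Atoms not depending on $x$ can be evaluated. Every other polynomial or congruence atom says that $x\in F(\mathbb Z)$ for a nonconstant $F\in\mathbb Q[u]$. For $R_f(ax+b)$ we have $F=(f-b)/a$, which lies in $\mathcal C$ if $f$ does. For a congruence, $F$ is linear. By disjunctive normal form, it suffices to treat
$$x\in I\cap\mathbb Z\cap\bigcap_iF_i(\mathbb Z),\qquad x\notin\bigcup_jG_j(\mathbb Z),$$
where $I$ is an interval.

For each family from Lemma 3, compute the set of $n$ with $x_n\in I$ that lie outside the periodic sets given by Lemma 1 for the $G_j$. Every solution in the family has its index in this set.

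If one of these index sets is infinite, it contains an infinite arithmetic progression. The negative constraints remove only a further set of density zero, so there are infinitely many solutions. If all the index sets are finite, there are finitely many solutions. This proves part 3.

In the finite case, if all $F_i\in\mathcal C$, Lemma 3 lets us list and test every candidate. This proves part 2. Part 1 follows by evaluating the innermost quantified subformulas in turn, since in $FO^1$ these are sentences. ∎

## 3. Squares in a sum of two Pell numbers

From now on, $\lambda=a+b\sqrt2$ is a large positive power of $3+2\sqrt2$. Write $\lambda^n=X_n+Y_nb\sqrt2$ with $X_n,Y_n\in\mathbb Z$, and put
$$v_n=\lambda^{2n}+\lambda^{-2n}=4X_n^2-2,\qquad q_n=\sqrt2(\lambda^n-\lambda^{-n})=4bY_n .$$
Direct expansion gives
$$q_n^2=2v_n-4,\qquad v_mv_n=v_{m+n}+v_{m-n},\qquad v_{n+1}=\tfrac12v_1v_n+\tfrac14q_2q_{2n}.\tag{1}$$

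The next proposition replaces Büchi's conjecture. Its proof uses the Thue–Siegel hypergeometric method, in the spirit of the work of Beukers [3] and Szalay [9] on powers of 2.

**Proposition 4.** For all sufficiently large $\lambda$ and all $1\le n<2m$, the integer $2v_m+4q_n$ is a square if and only if $n=m$.

*Proof.* For $n=m$ the integer is $(q_m+2)^2$. For $n<m$ it is even and lies strictly between the consecutive even squares $q_m^2$ and $(q_m+2)^2$. It remains to exclude $m<n<2m$. Below, $C$ denotes various absolute constants.

*Padé approximants.* Fix $r\ge0$ and put $c_k=\binom{r+1/2}k$. For $P\ge\max(r,1)$, define
$$A_P(x)=\sum_{k=0}^Pc_k\binom{P+r-k}{r}x^k,\qquad
B_P(x)=\sum_{k=0}^r(-1)^kc_k\binom{P+r-k}{P}x^k(1+x)^{r-k}.$$
Expanding $(1+x)^r\sqrt{1+x}$ shows that $4^kc_k\in\mathbb Z$ and $\sum_k|c_k|\le2^{r+1}$. So $4^PA_P$ and $4^PB_P$ have integer coefficients whose absolute values sum to at most $C^P$.

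For $0<x\le1/4$, taking residues at $y=0$ and $y=1$ gives
$$\Delta_P(x):=A_P(x)-\sqrt{1+x}\,B_P(x)=\frac1{2\pi i}\oint_{|y|=1/(2x)}\frac{(1+xy)^{r+1/2}}{y^{P+1}(1-y)^{r+1}}\,dy .$$
Hence $|\Delta_P(x)|\le3^{r+1}(2x)^{P+r+1}$. Expanding the numerator shows that the first nonzero term of $\Delta_P$ is $\pm c_{P+r+1}x^{P+r+1}$. Also $B_{P+1}(0)\neq0$. Therefore the polynomial
$$A_PB_{P+1}-A_{P+1}B_P=\Delta_PB_{P+1}-\Delta_{P+1}B_P\tag{2}$$
vanishes at 0 to order exactly $P+r+1$. Its degree is at most $P+r+1$, so it is a nonzero monomial.

*Choice of parameters.* Suppose $z^2=2v_m+4q_n$, with $z$ a positive integer and $m<n<2m$. Put
$$d=2m-n,\qquad \nu=n/d>1,\qquad \xi=2\sqrt2\,\lambda^{-d}\le\tfrac14 .$$
Then $z^2=2\lambda^{2m}(1+\xi)+2\lambda^{-2m}-4\sqrt2\lambda^{-n}$. It follows that
$$z\le2\lambda^m,\qquad \bigl|z-\sqrt2\lambda^m\sqrt{1+\xi}\bigr|\le4\lambda^{-m-n}.$$

Take $r=\lfloor\nu/2\rfloor$ and an integer $p$ with $|p-3\nu/2|\le1/2$. For $P\in\{p,p+1\}$, put
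$$\gamma_P=4^P\bigl(zB_P(\xi)-\sqrt2\lambda^mA_P(\xi)\bigr)\in\mathbb Z[\sqrt2].$$
The conjugates of $\lambda$ and $\xi$ are $\lambda^{-1}$ and $-2\sqrt2\lambda^d$. Thus
$$|\gamma_P|\le C^P\bigl(\lambda^{-m-n}+\lambda^{m-d(P+r+1)}\bigr),\qquad
|\overline{\gamma_P}|\le C^P\bigl(\lambda^{m+dr}+\lambda^{-m+dP}\bigr).$$

*The norm is small.* Multiply these bounds and use $2m=n+d$. The four exponents of $\lambda$ are
$$dr-n,\qquad -d(r+1),\qquad d(P-1)-2n,\qquad n-dP .$$
The first two are at most $-n/2$. The last two are at most $-(n-d)/2$, because $|dp-3n/2|\le d/2$.

Now $n-d=2(n-m)\ge2$, so $\nu\le1+(n-d)\le\frac32(n-d)$. Hence all four exponents are at most $-\nu/3$. Since $P\le3\nu$, we obtain
$$|\gamma_P\overline{\gamma_P}|\le\bigl(C\lambda^{-1/3}\bigr)^\nu<1$$
once $\lambda$ exceeds an absolute constant. The norm is an integer, so $\gamma_p=\gamma_{p+1}=0$. Then the monomial (2), with $P=p$, vanishes at $\xi\ne0$. This is a contradiction. ∎

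## 4. Polynomial scales with two variables

### Formulas and steps

From now on, formulas are positive existential and use only the variables $x,y$. For convenience we allow terms with rational coefficients and atoms "$\tau\in\mathbb Z$". A polynomial predicate is false at a non-integer.

**Lemma 5.** For any $R_f$, these conveniences do not change the definable subsets of $\mathbb Z$.

*Proof.* Let $m$ be a common denominator of the coefficients. For each subformula $\varphi$ and $0\le i,j<m$, we construct an ordinary formula $\varphi_{ij}(x,y)$ equivalent to $\varphi(mx+i,my+j)$.

After this substitution, the variables in every term have integer coefficients. So each predicate or integrality atom is ordinary or has a constant truth value. In equations and inequalities we clear denominators. The construction commutes with $\wedge$ and $\vee$. We set $(\exists y\,\varphi)_{ij}=\bigvee_{j'}\exists y\,\varphi_{ij'}$, and similarly for $\exists x$.

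The original set is then a finite union of sets $mA+i$ with $A$ defined by an ordinary formula. Each is defined by $\exists y\,(x=my+i\wedge y\in A)$, where "$y\in A$" is obtained by exchanging the two variable names. ∎

Until §5.3, the predicate is $\mathrm{Sq}$, and *definable* refers to subsets of $\mathbb Z$ defined by such formulas.

A *step* is a finite composition of binary relations of the form
$$\{(x,y):\theta(x,y),\ x\in A,\ y\in B\},$$
where $\theta$ is quantifier-free and $A,B$ are definable. Images and preimages of definable sets under steps are definable: treat one factor at a time, exchanging the variable names.

Put $E=\{v_n:n\ge1\}$. For any term $\tau$, membership in $E$ is quantifier-free:
$$\tau\in E\iff \tau>2\ \wedge\ \mathrm{Sq}\Bigl(\frac{\tau+2}4\Bigr)\wedge\mathrm{Sq}\Bigl(\frac{\tau-2}{8b^2}\Bigr).$$
Indeed, the two square roots satisfy $X^2-2b^2Y^2=1$, whose fundamental solution is $(a,1)$.

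We have $v_1\ge\lambda$ and $v_{n+1}\ge\lambda v_n$. Taking $\lambda$ large therefore makes all elements of $E$ large and widely separated.

The next lemma says that variables ranging over $E$ cost nothing.

**Lemma 6.** Let $L_0,\dots,L_h$ be affine forms in $k$ variables with integer coefficients. For all sufficiently large $\lambda$ and all definable sets $A_1,\dots,A_h$, the set
$$\{L_0(\mathbf e):\mathbf e\in E^k,\ L_j(\mathbf e)\in A_j\text{ for }1\le j\le h\}$$
is definable.

*Proof.* Translates of definable sets are definable, so we may assume the forms are linear. Choose an integer $K\ge2$ exceeding the sum of the absolute values of the coefficients of each $L_j$. Put $\Omega(\mathbf e)=\sum_{i=1}^kK^ie_i$.

Let $L$ be any of the $L_j$. We claim that, for large $\lambda$ and tuples in $E^k$,
$$\Omega(\mathbf e)+L(\mathbf e')=\Omega(\mathbf f)+L(\mathbf f')\quad\Longrightarrow\quad\mathbf e=\mathbf f .\tag{3}$$
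In the difference of the two sides, the coefficient of $v_n$ is
$$\sum_iK^i\bigl([e_i=v_n]-[f_i=v_n]\bigr)+\rho_n,\qquad|\rho_n|<K,$$
where brackets denote indicators. These integer coefficients are bounded independently of $\lambda$. For large $\lambda$ they must all vanish, since otherwise the highest nonzero term would dominate. Reducing successively modulo $K,K^2,\dots$ shows that $\rho_n$ and all the indicator differences vanish. This proves (3).

Adding an unspecified element of $cE$, for a fixed integer $c$, is a step. Consequently, adding an unspecified element of $\ell(E^k)$ is a step for every linear form $\ell$, and $\ell(E^k)$ is definable. Consider this composite step:

1. add an element of $L(E^k)$, and require the result to lie in $(\Omega+L)(E^k)$;
2. subtract an element of $\Omega(E^k)$, and require the result to lie in $L(E^k)$.

Start from $\Omega(\mathbf e)$. By (3), the only possible result of the first stage is $\Omega(\mathbf e)+L(\mathbf e)$. By (3) again, the only possible result of the second is $L(\mathbf e)$. Both are attained.

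So for each $j$ there is a step sending $\Omega(\mathbf e)$ exactly to $L_j(\mathbf e)$. Intersect $\Omega(E^k)$ with the preimages of the $A_j$, and take the image under the step for $L_0$. ∎

**Lemma 7.** Let $l_n,r_n$ be positive integers with $l_n\le r_n\le2l_n$ and $l_{n+1}>4l_n$. If the sets $\{l_n\}$ and $\{r_n\}$ are definable, then so is $\bigcup_n[l_n,r_n]$.

*Proof.* Assert separately that $l_n\le x\le2l_n$ for some $n$, and that $x\le r_k\le2x$ for some $k$. Every member of the union satisfies both assertions. Conversely, they give $l_n\le2l_k$ and $l_k\le4l_n$, so $k=n$ and $l_n\le x\le r_n$. ∎

**Proposition 8.** Fix finitely many polynomials $F\in\mathbb Z[T]$. For all sufficiently large $\lambda$, every $F(E)$ is definable.

*Proof.* *Doubling an index.* By (1), the set $\mathcal Q=\{q_{2n}:n\ge1\}$ is defined by
$$\exists y\,\bigl(y\in E\wedge\tau\in E\wedge y<\tau\le v_1y\bigr),\qquad\tau=\tfrac12v_1y+\tfrac14q_2x .$$
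Here the inequalities say that $\tau$ is the successor of $y$ in $E$.

For $\kappa\in\{\frac12,1\}$, consider the formula
$$\exists y\,\bigl(y\in\mathcal Q\wedge\sigma\in E\wedge y<\sigma\wedge\mathrm{Sq}(2\sigma+4y)\bigr),\qquad\sigma=x-\kappa y .$$
The inequality $q_n<v_m$ forces $n<2m$. So by Proposition 4 this formula defines $\{v_{2k}+\kappa q_{2k}:k\ge1\}$. By Lemma 7, the set
$$W=\bigcup_{k\ge1}\bigl[v_{2k}+\tfrac12q_{2k},\ v_{2k}+q_{2k}\bigr]$$
is definable.

For $e<e'$ in $E$, we have
$$e+e'\in W\iff e'=e^2-2.\tag{4}$$
Indeed, if $e+e'$ lies in the $k$-th interval, then $e'$ is within a factor 2 of $v_{2k}$, and so equals it. The only element of $E$ in $[q_{2k}/2,q_{2k}]$ is $v_k$. Since $v_{2k}=v_k^2-2$, both directions follow.

*Multiples of an index.* Let $J\ge1$ bound the degrees of the given polynomials. Take variables $e_j,e_j'\in E$ for $1\le j\le J$, and put $e_0=2$. Impose
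$$e_j'-e_j>0,\qquad e_j+e_j'\in W\qquad(1\le j\le J),$$
$$\mathrm{Sq}(Z_j),\qquad\mathrm{Sq}(Z_j+2s_j+1)\qquad(1\le j<J),$$
where
$$s_j=e_j+e_1,\qquad Z_j=e_j'+e_1'+4+2e_{j+1}+2e_{j-1}.$$

By (4), $Z_j=e_j^2+e_1^2+2(e_{j+1}+e_{j-1})$. So $Z_j=z^2$ for an integer $z\ge s_j/2$. As $(z+2)^2>z^2+2s_j+1$, the second square must be $(z+1)^2$. Hence $z=s_j$, which says that $e_{j+1}+e_{j-1}=e_1e_j$. By (1), the solutions are therefore exactly
$$e_j=v_{jn},\qquad e_j'=v_{2jn}\qquad(n\ge1).$$

Again by (1), $F(v_n)$ is an affine form in $v_n,v_{2n},\dots,v_{Jn}$ with integer coefficients independent of $n$ and $\lambda$. The forms in the imposed conditions are also independent of $\lambda$. So Lemma 6 applies. ∎

## 5. Proof of Theorem B

Definable sets are clearly recursively enumerable. Conversely, let $S\subseteq\mathbb Z$ be recursively enumerable. Fix an integer $g\ge1$. For squares, $g=1$ suffices; other values are used in §5.3.

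By the Davis–Putnam–Robinson–Matiyasevich theorem [6], $S$ is Diophantine. As in the classical reductions of Skolem and Büchi, introduce unknowns for intermediate results and use $2uv=(u+v)^2-u^2-v^2$. This gives
$$S=\{u_1:\mathbf u\in\mathbb Z^N,\ p_1(\mathbf u)=\dots=p_h(\mathbf u)=0\},$$
where
$$p_j(\mathbf u)=\gamma_j+\sum_{i=1}^N(\alpha_{ij}u_i^2+\beta_{ij}u_i)$$
has integer coefficients.

We may assume that *every solution in $g^{-1}\mathbb Z^N$ is integral*. To arrange this, adjoin for each unknown $u$ further unknowns equal to $u^2,u^4,\dots,u^{2^g}$, by repeated squaring. If $u$ is not an integer, the last of these has denominator greater than $g$.

We also take $p_1$ to be the zero polynomial, and put $p_0(\mathbf u)=u_1$.

The plan is to store $\mathbf u$ in a single integer, and to evaluate each $p_j$ by subtracting suitable multiples of squares from it. Put
$$Q_i(T)=gT^{3i}+1\quad(1\le i\le N),\qquad M=6N+1 .$$
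All implied constants below are independent of $\lambda$. For large $\lambda$, two numbers of the form $t^M(1+O(1/t))$ with $t\in E$ are within a factor 2 of each other exactly when they have the same $t$.

### 5.1 Adding squares of prescribed sizes

Let $F\in\mathbb Z[T]$ be monic of degree $M$, and let $w_1,\dots,w_N$ be nonzero integers. Let $\Gamma^{(\kappa)}$ be the set of pairs
$$\Bigl(F(t)+r,\ \ F(t)+r+\sum_{i=1}^Nw_i(Q_i(t)+d_i)^2\Bigr),$$
where $t\in E$ and $r,d_i$ are integers of absolute value at most $\kappa t$.

**Lemma 9.** There is a constant $\kappa$ such that, for all sufficiently large $\lambda$, some step $\Gamma$ satisfies $\Gamma^{(1)}\subseteq\Gamma\subseteq\Gamma^{(\kappa)}$.

*Proof.* Put $C=1+(2g+3)\sum_i|w_i|$. For $0\le i\le N$, put $G_i=F+\sum_{k\le i}w_kQ_k^2$. By Proposition 8 and Lemma 7, the sets
$$I_i=\bigcup_{t\in E}\bigl[G_i(t)-Ct^{3i+1},\ G_i(t)+Ct^{3i+1}\bigr]$$
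are definable.

Let $\Gamma$ relate $x_0$ to $x_N$ when there is a chain $x_0,\dots,x_N$ such that:

- $x_i\in I_i$ for every $i$;
- consecutive members are within a factor 2 of each other;
- $(x_i-x_{i-1})/w_i$ is a square for every $i\ge1$.

This is a step.

If $|d_i|\le t$, then $|(Q_i(t)+d_i)^2-Q_i(t)^2|\le(2g+3)t^{3i+1}$. So the partial sums of a pair in $\Gamma^{(1)}$ form such a chain.

Conversely, all members of a chain have the same $t$. Write $(x_i-x_{i-1})/w_i=s_i^2$ with $s_i\ge0$. The interval conditions give $|s_i^2-Q_i(t)^2|\le2Ct^{3i+1}$. Dividing by $s_i+Q_i(t)\ge t^{3i}$ gives $|s_i-Q_i(t)|\le2Ct$. Also $|x_0-F(t)|\le Ct$. So $\kappa=2C$ works. ∎

### 5.2 Defining $S$ from squares

For $0\le j\le h$, put $c_{ij}=1-2\alpha_{ij}$, which is odd and hence nonzero. Let $D>0$ be a common multiple of all the $c_{ij}$, and put $w_{ij}=D/c_{ij}$. For a monic $H\in\mathbb Z[T]$ of degree $M$, define
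$$F_j=H-2Dg^2\gamma_j+\sum_i\bigl(DQ_i^2-w_{ij}(Q_i-g\beta_{ij})^2\bigr).$$
Each $F_j$ is monic of degree $M$, and $F_1=H$. Choose $H$ so that $F_0$ is the monic integer polynomial with $F_0(T+T^{-1})=T^M+T^{-M}$. Then $F_0(v_n)=v_{Mn}\in E$.

Expanding the squares gives the identity
$$H(t)+D\sum_i\bigl(Q_i(t)+gu_i\bigr)^2=F_j(t)+2Dg^2p_j(\mathbf u)+\sum_iw_{ij}\bigl(Q_i(t)+d_{ij}\bigr)^2,\tag{5}$$
where $d_{ij}=g(c_{ij}u_i-\beta_{ij})$.

None of these data depends on $\lambda$. Now take $\lambda$ large, and let $\Gamma_j$ be the step of Lemma 9 for $F_j$ and $(w_{ij})_i$. Define
$$\mathcal Z=\bigcap_{j=1}^h\Gamma_j\bigl[F_j(E)\bigr],$$
$$S'=\bigl\{y:\ \exists x\in\Gamma_0^{-1}[\mathcal Z]\ \text{ with }\ x-2Dg^2y\in E\cap[x/2,2x]\bigr\},$$
where $\Gamma[A]$ denotes the image of $A$. Both sets are definable. We show that $S'=S$.

**Proof that $S\subseteq S'$.** Let $\mathbf u$ be an integer solution of the system. Choose $t\in E$ larger than all the $|d_{ij}|$ and $2Dg^2|u_1|$. Let $z$ be the left side of (5). By Lemma 9,
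$$\bigl(F_j(t)+2Dg^2p_j(\mathbf u),\ z\bigr)\in\Gamma_j\qquad(0\le j\le h).$$
So $z\in\mathcal Z$, and $x=F_0(t)+2Dg^2u_1$ witnesses $u_1\in S'$.

**Proof that $S'\subseteq S$.** Let $z\in\mathcal Z$. The condition for $j=1$ gives
$$z=H(t)+D\sum_i(Q_i(t)+gu_i)^2$$
for some $t\in E$ and $u_i\in g^{-1}\mathbb Z$ with $u_i=O(t)$. We claim that, for $0\le j\le h$,
$$(x,z)\in\Gamma_j\quad\Longrightarrow\quad x=F_j(t)+2Dg^2p_j(\mathbf u).\tag{6}$$

By Lemma 9, $x=F_j(t)+r$ and $z=x+\sum_iw_{ij}(Q_i(t)+d_i)^2$, where $r$ and the $d_i$ are integers of size $O(t)$. The parameter $t$ is the same as before, because it is determined by $z$. Comparison with (5) gives
$$\sum_iw_{ij}Q_i(t)(d_i-d_{ij})=O(t^2).$$
The differences $d_i-d_{ij}$ are integers of size $O(t)$. Suppose $k$ is the largest index at which the difference is nonzero. The $k$-th term has absolute value at least $t^{3k}$. The earlier terms and the right side are $O(t^{3k-1})$. This is impossible for large $\lambda$. Hence $d_i=d_{ij}$ for all $i$, and (5) gives (6).

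For $j\ge1$, the definition of $\mathcal Z$ supplies $x\in F_j(E)$ with $(x,z)\in\Gamma_j$. Its size forces $x=F_j(t)$. By (6), $p_j(\mathbf u)=0$. So $\mathbf u$ solves the system, is integral, and has $u_1\in S$.

For $j=0$, (6) shows that any $\Gamma_0$-preimage of $z$ equals $x=F_0(t)+2Dg^2u_1$. The only element of $E$ in $[x/2,2x]$ is $F_0(t)$. So the corresponding $y$ is $u_1$, which lies in $S$.

This proves the definability statement for $\mathrm{Sq}$.

### 5.3 Other quadratic predicates

Write $f(u)=A(gu+\rho)^2+B$, with $A,B\in\mathbb Q$, $A\ne0$, and coprime integers $g\ge1$ and $\rho$. Carry out the construction above with this $g$.

For $e\ge1$, define
$$\mathrm{Sq}_e(\tau):\iff\tau\in\mathbb Z\ \wedge\bigvee_{s_0\mid g^e}\ \bigvee_{k=1}^gR_f\Bigl(\frac{Ak^2}{s_0^2}\,\tau+B\Bigr).$$
If this holds, then $\tau$ is an integer and a rational square, so $\mathrm{Sq}(\tau)$ holds.

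Call an integer $s$ *good* if $\ell^e\nmid s$ for every prime $\ell\mid g$. For good $s$, the formula $\mathrm{Sq}_e(s^2)$ holds. Indeed, write $s=s_0s_1$ with $s_0\mid g^e$ and $\gcd(s_1,g)=1$, and choose $k$ with $ks_1\equiv\rho\pmod g$.

Replace $\mathrm{Sq}$ by $\mathrm{Sq}_e$ in the formula defining $S$. The formula is positive, so the new formula defines a subset of $S$. It remains to choose $e$ so that every element of $S$ has a witness using only squares of good integers.

In the proof that $S\subseteq S'$, we may use $t=v_n$ for any sufficiently large $n$, and Proposition 8 is applied with $J=M$. The squares used by that witness have the following roots:

- $Q_i(t)+d_{ij}$, in Lemma 9;
- $X_k$ and $Y_k$ for $k\in\{jn,\ jn+1:1\le j\le2M\}$, in tests of membership in $E$;
- $q_{2jn}+2$, $\ v_{jn}+v_n$ and $v_{jn}+v_n+1$ for $1\le j\le M$, in Proposition 8.

Roots of the first kind are congruent to 1 modulo $g$, and so are good.

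The other roots form finitely many sequences of positive integers, indexed by $n\ge1$ and independent of $\mathbf u$. Choose $e$ so that all their values at $n=1$ are good. These sequences are purely periodic modulo $g^e$, because $\lambda$ is a unit of $\mathbb Z[b\sqrt2]$. So all their values are good whenever $n\equiv1$ modulo a common period, and such $n$ can be taken arbitrarily large.

The new formula therefore defines $S$. Lemma 5 converts it into an ordinary positive existential two-variable formula $\varphi_S$ over $\langle\mathbb Z;0,1,+,-,<,R_f\rangle$.

Finally, take $S$ nonrecursive. The truth of the sentences $\exists x\,(x=n\wedge\varphi_S(x))$, for $n\in\mathbb Z$, is then undecidable. This proves Theorem B. ∎

### Proof of Corollary C

By Lagrange's four-square theorem, $\mathbb N$ is the image of $\{0\}$ under four applications of the relation $\mathrm{Sq}(y-x)$. So $\mathbb N$ has a positive existential two-variable definition without order.

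In the formulas of Theorem B for $\mathrm{Sq}$, replace each atom $\tau_1<\tau_2$ by
$$\exists z\,(z=\tau_2-\tau_1-1\ \wedge\ z\in\mathbb N),$$
writing "$z\in\mathbb N$" with the variable names $z$ and $x$. The result is an equivalent order-free positive existential formula with three variables. ∎
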